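\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\db}{\overline\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Euler characteristic and the sharp isoperimetric constant]{On Euler characteristic and the sharp isoperimetric constant of compact K\"ahler manifolds}
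\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $n$ whose K\"ahler form is exact on the universal covering $\tilde M$. Suppose that loops of length $\ell$ in $\tilde M$ enclose symplectic area at most $(\frac1{4\pi}+o(1))\ell^2$, or that the K\"ahler form has a primitive of norm at most $(\frac12+o(1))r$, where $r$ is the distance from a point. We prove that either $(-1)^n\chi(M)>0$, or $\tilde M$ splits off a flat factor $\C$ and $\chi(M)=0$. No curvature condition is assumed, and both constants are optimal. This extends the strict inequality of Gromov and of Chen--Yang from bounded primitives to the critical Euclidean growth. Below the critical constants we construct square integrable holomorphic $n$-forms on complete K\"ahler manifolds with no group action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

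\section{Introduction}

The following problem on the sign of the Euler characteristic is usually attributed to H. Hopf.

\begin{conjecture}[Hopf]
A closed Riemannian manifold $M$ of real dimension $2n$ has $(-1)^n\chi(M)>0$ if its sectional curvature is negative, and $(-1)^n\chi(M)\geq0$ if its sectional curvature is nonpositive.
\end{conjecture}

\noindent For K\"ahler manifolds both assertions are known, and both follow from the growth of a primitive of the K\"ahler form. Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $n\ge1$, and suppose that the lift $\tilde\omega$ of $\omega$ to the universal covering $\tilde M$ equals $d\eta$. If $\eta$ can be chosen bounded, $M$ is called K\"ahler hyperbolic. Gromov \cite{Gro91} proved that the $L^2$-cohomology of $\tilde M$ is then nonzero exactly in degree $n$, so that $(-1)^n\chi(M)>0$. If $\eta$ can be chosen of linear growth, $M$ is called K\"ahler non-elliptic. In this case Jost--Zuo \cite{JZ00} and Cao--Xavier \cite{CX01} proved the vanishing outside degree $n$, and hence $(-1)^n\chi(M)\geq0$.

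Chen and Yang \cite{CY17} derived such growth conditions from the fundamental group. They showed that a \emph{radial} isoperimetric inequality of degree $p$ yields a primitive growing with degree $p-1$. It follows that $(-1)^n\chi(M)>0$ under a linear inequality, and $(-1)^n\chi(M)\geq0$ under a radial quadratic one, for instance when $\pi_1(M)$ is $\mathrm{CAT}(0)$ or automatic. The weak inequality has since been proved under other hypotheses on $\pi_1(M)$, often involving linear representations (\cite{AW21,DW24}). Gromov's nonvanishing theorem has been extended to big and nef classes \cite{BDET24} and to noncompact manifolds \cite{Che06}, in both cases for bounded primitives. Bei \cite{Bei17} asked when a K\"ahler non-elliptic manifold has $\chi(M)=0$, and Li \cite{Li22} showed that this happens exactly when the whole $\chi_y$-genus vanishes. As far as we know, no growth condition allowing unbounded primitives was known to give the strict inequality.

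\begin{question}\label{que}
What is the weakest isoperimetric inequality, or the fastest growth of $\eta$, which forces $(-1)^n\chi(M)>0$? What happens at the borderline?
\end{question}

\noindent The answer involves the constant in a quadratic inequality. We normalize K\"ahler forms by $\omega=g(J\cdot,\cdot)$, so that $\omega=dx\wedge dy$ on $\C$.

\begin{definition}\label{def}
Let $X$ be a complete connected Riemannian manifold, $o\in X$, $r=d(o,\cdot)$, and let $\eta_0$ be a smooth real $1$-form on $X$. We put
\[
A(\ell)=\sup_\gamma\Big|\int_\gamma\eta_0\Big|,\qquad
\kappa(\eta_0)=\limsup_{\ell\to\infty}\frac{A(\ell)}{\ell^2},\qquad
c(\eta_0)=\limsup_{r(x)\to\infty}\frac{|\eta_0|(x)}{r(x)},
\]
where $\gamma$ runs over the piecewise smooth loops at $o$ of length $L(\gamma)\leq\ell$. If $H^1_{\rm dR}(X)=0$, then $A$ and $\kappa$ depend only on $d\eta_0$. For $X=\tilde M$ and $d\eta_0=\tilde\omega$ we write $\kappa(M,\omega)$ and call it the \emph{symplectic isoperimetric constant}.
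\end{definition}

\noindent On $\tilde M$, the number $\int_\gamma\eta_0$ is the symplectic area of any disc spanning $\gamma$. A K\"ahler hyperbolic manifold has $\kappa=0$. A flat torus has $\kappa=\frac1{4\pi}$, and the standard primitive on $\C^n$ has $c=\frac12$. Our main result says that these Euclidean values are the exact thresholds, and that the borderline case is rigid.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\geq1$ with $\tilde\omega$ exact. Assume that
\begin{enumerate}
\item[(a)] $\kappa(M,\omega)\leq\frac1{4\pi}$, \quad or
\item[(b)] $\tilde\omega=d\eta$ for a smooth $\eta$ with $c(\eta)\leq\frac12$.
\end{enumerate}
Then exactly one of the following holds.
\begin{enumerate}
\item $\tilde M$ carries a nonzero $L^2$ holomorphic $n$-form, and
\[(-1)^n\chi(M)\ \geq\ 2\chi(M,K_M)\ \geq\ 2.\]
\item $\tilde M$ is holomorphically isometric to a product $\C\times X'$, and $\chi(M)=\chi(M,K_M)=0$.
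\end{enumerate}
If the inequality in {\rm(a)} or {\rm(b)} is strict, then {\rm(1)} holds. In every dimension the dichotomy fails if $\frac1{4\pi}$ or $\frac12$ is replaced by a larger number.
\end{theorem}

\noindent In particular, a subquadratic bound for the symplectic area, or a primitive with $|\eta|=o(r)$, already gives $(-1)^n\chi(M)>0$. Below the threshold, no group action is needed.

\begin{theorem}\label{noncpt}
Let $(X,\omega)$ be a complete connected K\"ahler manifold of complex dimension $n\geq1$ with $\omega=d\eta_0$. If $\kappa(\eta_0)<\frac1{4\pi}$ or $c(\eta_0)<\frac12$, then the space of $L^2$ holomorphic $n$-forms on $X$ is infinite dimensional.
\end{theorem}

\noindent The example $X=\C^n$ shows that both inequalities have to be strict here. The proofs have three ingredients.
\begin{enumerate}
\item[(i)] Either hypothesis yields a primitive $\eta$ and a positive function $\rho$ with
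\[2|\eta|^2+\tfrac12\rho^2|d\rho|^2\leq a\rho^2,\]
for any $a>4\pi\kappa$, respectively $a>2c$. In the isoperimetric case, $\eta$ and $\rho$ come from averaging two solutions of Hamilton--Jacobi equations against a sine function.
\item[(ii)] The connection $d-\sqrt{-1}\,t\eta$ has curvature $t\omega$, so there are many twisted holomorphic $n$-forms for large $t$. We move them to $t=0$ by successive orthogonal projections. Their second moment with respect to $\rho$ grows at most like $t^{-a}$, up to a small loss in the exponent, and for $a<1$ this forces convergence in $L^2$.
\item[(iii)] At $a=1$ the process can fail only if the estimates in (ii) are almost equalities. A limit of translates then gives a holomorphic gradient field of unit length, and such a field is parallel.
\end{enumerate}
The twisting in (ii) is Gromov's, but we do not apply the index theorem to it. The projections are a discrete form of Kato's adiabatic transport \cite{Kat50}. Controlling the variation of a Bergman projection by H\"ormander's estimate is familiar from Berndtsson's work \cite{Ber09}. When $\omega$ has a global potential, gradient conditions of this kind were used by Donnelly--Fefferman \cite{DF83} and McNeal \cite{McN02}. Constructing primitives by minimizing an action is the method of Ma\~n\'e's theory (e.g. \cite{CIPP98}).

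A simpler version of (i) determines the least growth order of a primitive, and removes the word ``radial'' from \cite[Theorem~1.4]{CY17}.

\begin{theorem}\label{growth}
Let $\hat M$ be a Galois covering of a compact Riemannian manifold $M$ with $H^1_{\rm dR}(\hat M)=0$, and let $\omega$ be a closed $2$-form on $M$ whose lift $\hat\omega$ is exact. Then $\hat\omega$ has a smooth primitive with
\begin{equation}\label{upper}
|\eta|\leq16\,\frac{A(8r+2)}{8r+2}+1,
\end{equation}
and every primitive satisfies $\sup_{r\leq R}|\eta|\geq A(2R)/2R$. If the covering group is finitely presented with Dehn function $O(\ell^p)$, $p\geq1$, then \eqref{upper} gives $|\eta|\leq C(r+1)^{p-1}$.
\end{theorem}

\noindent Theorem \ref{growth} is close to the comparison of filling and cofilling functions predicted by Gromov and studied by Sikorav \cite{Sik05}, and we claim no novelty for its principle. We include the short proof because it settles the question raised after \cite[Theorem~1.5]{CY17}.

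\begin{corollary}\label{dehn}
Let $(M,\omega)$ be a compact K\"ahler manifold with $\tilde\omega$ exact. Then $\tilde\omega$ has a primitive of linear growth if and only if $\kappa(M,\omega)<\infty$. This is the case if $\pi_1(M)$ satisfies the usual quadratic isoperimetric inequality, and then $(-1)^n\chi(M)\geq0$.
\end{corollary}

\noindent The critical case of Theorem \ref{main} occurs naturally.

\begin{corollary}\label{curv}
Let $M$ be a compact complex manifold, holomorphically immersed in a complete K\"ahler manifold of nonpositive sectional curvature, with the induced metric. Then $(-1)^n\chi(M)>0$ unless $\tilde M$ splits off a flat factor $\C$.
\end{corollary}

\noindent A flat factor is impossible if the Ricci curvature of $M$ is negative definite at one point. For this class of manifolds the corollary therefore confirms a conjecture on nonpositive bisectional curvature stated in \cite[Conjecture~4.1]{LZ20}.

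\begin{remark}
Wenger \cite{Wen08} proved that a quadratic bound with constant less than $\frac1{4\pi}$ for the \emph{filling} area of long loops implies Gromov hyperbolicity. There is no such gap for symplectic area. Example \ref{ex} gives manifolds with $0<\kappa<\frac1{4\pi}$ and abelian fundamental group, so the subcritical case of Theorem \ref{main} does not reduce to Gromov's theorem.
\end{remark}

\begin{remark}
Two points are left open. Gromov obtains $L^2$ harmonic forms in every bidegree $(p,n-p)$, whereas we obtain them in bidegrees $(n,0)$ and $(0,n)$. Also, $\kappa(M,\omega)$ depends on the K\"ahler metric, so we do not decide when $\chi(M)=0$ for an arbitrary $\mathrm{CAT}(0)$ or automatic fundamental group.
\end{remark}

Section \ref{sub} treats the subcritical case $a<1$, which already shows the main mechanism. Section \ref{crit} deals with the critical case. In Section \ref{iso} we construct $\eta$ and $\rho$ from the isoperimetric inequality and prove the results stated above.

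\section{Subcritical primitives}\label{sub}

In this section and the next, $(X,\omega)$ is a complete connected K\"ahler manifold of complex dimension $n\geq1$. We use the Hermitian extension of the Riemannian norm on forms. Thus, for a real $1$-form $\xi$ and an $(n,0)$-form $\sigma$,
\begin{equation}\label{norm}
|\xi^{0,1}\wedge\sigma|^2=\tfrac12|\xi|^2|\sigma|^2.
\end{equation}
The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(X)$.

\begin{definition}
Let $a>0$. An \emph{$a$-pair} $(\eta,\rho)$ consists of a smooth real $1$-form $\eta$ with $d\eta=\omega$ and a positive locally Lipschitz function $\rho$ such that
\begin{equation}\label{pair}
2|\eta|^2+\tfrac12\rho^2|d\rho|^2\leq a\rho^2\qquad\text{almost everywhere.}
\end{equation}
\end{definition}

\noindent For an $a$-pair we have
\begin{equation}\label{cons}
|d\rho|^2\leq2a,\qquad|\eta|^2\leq\tfrac a2\rho^2,
\end{equation}
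so $\eta$ has at most linear growth. Replacing $\rho$ by $\sqrt{\rho^2+R^2}$ does not change $\rho\,d\rho$ and therefore preserves \eqref{pair}. Hence we may assume that $\rho\geq R$ for any given $R$.

\begin{theorem}\label{tsub}
If $X$ has an $a$-pair with $a<1$, then the space of $L^2$ holomorphic $n$-forms on $X$ is infinite dimensional.
\end{theorem}

Fix an $a$-pair, for the moment with arbitrary $a>0$. For $t\geq0$, the unitary connection $d-\sqrt{-1}\,t\eta$ on the trivial line bundle has curvature form $t\omega$. It defines the holomorphic structure
\[
\db_t=\db+t\,\theta\wedge,\qquad\theta=-\sqrt{-1}\,\eta^{0,1},\qquad\db\theta=0.
\]
Let $\HH_t$ be the space of $L^2$ forms $\sigma$ of type $(n,0)$ with $\db_t\sigma=0$, and let $P_t$ be the orthogonal projection onto $\HH_t$. Put $\HH_t^\rho=\{\sigma\in\HH_t:\rho\sigma\in L^2\}$. The space in Theorem \ref{tsub} is $\HH_0$.

Locally $\db_t$ has an integrating factor. Let $U$ be a coordinate ball and $f$ a real function on $U$ with $2\sqrt{-1}\,\partial\db f=\omega$. If $\db w=\theta$ on $U$, then $\omega=d\eta=2\sqrt{-1}\,\partial\db\Re w$. After subtracting a holomorphic function from $w$, we get
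\begin{equation}\label{factor}
\Re w=f,\qquad\db_t=e^{-tw}\circ\db\circ e^{tw}\quad\text{on }U.
\end{equation}

We recall the standard $L^2$ theory on complete manifolds (\cite[Chapters VII and VIII]{Dem}). For $t>0$ let $\Box_t=\db_t\db_t^*+\db_t^*\db_t$ be the self-adjoint Laplacian on $(n,1)$-forms. For $\psi$ in its domain, the Bochner--Kodaira--Nakano identity reads
\[
\la\Box_t\psi,\psi\ra=t\|\psi\|^2+\|\db_t{*\psi}\|^2,
\]
where $*$ is the complex linear Hodge star, so that $*\psi$ has type $(n-1,0)$. Therefore $G_t=t\,\Box_t^{-1}$ is a bounded self-adjoint operator, and
\begin{equation}\label{G}
0\leq G_t\leq1,\qquad\|\db_t{*G_t\alpha}\|^2\leq t\|\alpha\|^2
\end{equation}
for every $L^2$ form $\alpha$ of type $(n,1)$. If $\sigma$ has type $(n,0)$ and $\sigma,\db_t\sigma\in L^2$, then
\begin{equation}\label{hor}
\sigma-P_t\sigma=t^{-1}\db_t^*G_t\db_t\sigma,\qquad\|\sigma-P_t\sigma\|^2\leq t^{-1}\|\db_t\sigma\|^2.
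\end{equation}

\begin{lemma}\label{weight}
Let $t>0$ and let $\sigma$ be an $(n,0)$-form with $\sigma,\rho\sigma,\db_t\sigma\in L^2$. Put $\sigma'=P_t\sigma$ and $u=\sigma-\sigma'$. Then $\sigma'\in\HH_t^\rho$ and
\begin{equation}\label{ident}
\|\rho\sigma'\|^2+\|\rho u\|^2=\|\rho\sigma\|^2-\frac4t\Re\la\rho\,\db\rho\wedge\sigma',G_t\db_t\sigma\ra.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_N=\min(\rho,N)$. The form $\rho_N^2\sigma'$ is in the domain of $\db_t$, and $\db_t(\rho_N^2\sigma')=2\rho_N\db\rho_N\wedge\sigma'$. By \eqref{hor},
\[
\la\rho_N^2\sigma',u\ra=\frac2t\la\rho_N\db\rho_N\wedge\sigma',G_t\db_t\sigma\ra.
\]
Expanding $\|\rho_N(\sigma'+u)\|^2$ gives \eqref{ident} with $\rho_N$ in place of $\rho$. In particular, by \eqref{norm} and \eqref{cons},
\[
\|\rho_N\sigma'\|^2\leq\|\rho\sigma\|^2+4\sqrt a\,t^{-1}\|\rho_N\sigma'\|\,\|\db_t\sigma\|.
\]
So $\|\rho_N\sigma'\|$ is bounded independently of $N$, and $\rho\sigma'\in L^2$. Now let $N\to\infty$ and use dominated convergence.
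\end{proof}

\begin{lemma}\label{start}
The dimension of $\HH_t^\rho$ tends to infinity as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $N$ disjoint small coordinate balls. On each of them there is a potential $f$ as in \eqref{factor} with $C^{-1}|z|^2\leq f\leq C|z|^2$. Let $\zeta$ be a cutoff function on the ball, equal to $1$ near $z=0$, and let $s=\zeta e^{-tw}dz^1\wedge\dots\wedge dz^n$. As $t\to\infty$, $\|s\|^2$ is bounded below by a positive multiple of $t^{-n}$, while $\|\db_ts\|$ decays exponentially. The supports are disjoint, so for large $t$ we have $\|\db_ts\|^2\leq\frac t4\|s\|^2$ on the span of these $N$ forms. By \eqref{hor}, $P_t$ is injective on the span. By Lemma \ref{weight}, it maps the span into $\HH_t^\rho$.
\end{proof}

For $t>0$ and $\sigma\in\HH_t^\rho$, define
\begin{equation}\label{Q}
\alpha=\rho\,\db\rho\wedge\sigma,\qquad\beta=\theta\wedge\sigma,\qquad Q_t(\sigma)=4\Re\la\alpha,G_t\beta\ra.
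\end{equation}
By \eqref{norm}, \eqref{pair} and \eqref{G},
\begin{equation}\label{Qa}
Q_t(\sigma)\leq\|\alpha\|^2+4\|\beta\|^2=\int_X\Big(\tfrac12\rho^2|d\rho|^2+2|\eta|^2\Big)|\sigma|^2\leq a\|\rho\sigma\|^2.
\end{equation}
The quantity $Q_t$ measures how fast a form spreads out when $t$ decreases.

\begin{lemma}\label{step}
Let $s,\delta>0$, $\sigma\in\HH^\rho_{(1+\delta)s}$ and $\sigma'=P_s\sigma$. Then $\sigma'\in\HH_s^\rho$ and
\begin{gather}
\|\sigma-\sigma'\|^2\leq\tfrac a4\,\delta^2s\,\|\rho\sigma\|^2,\label{s1}\\
(1-a^2\delta^2)\|\rho\sigma'\|^2\leq\|\rho\sigma\|^2+\delta\,Q_s(\sigma').\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\db_s\sigma=-\delta s\,\theta\wedge\sigma$ and $\|\theta\wedge\sigma\|^2\leq\frac a4\|\rho\sigma\|^2$. Hence Lemma \ref{weight} applies, and \eqref{s1} follows from \eqref{hor}. Write $\sigma=\sigma'+u$ and $\alpha'=\rho\,\db\rho\wedge\sigma'$. Then \eqref{ident} becomes
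\[
\|\rho\sigma'\|^2+\|\rho u\|^2=\|\rho\sigma\|^2+\delta\,Q_s(\sigma')+4\delta\Re\la\alpha',G_s(\theta\wedge u)\ra.
\]
Since $\|\alpha'\|\leq\sqrt a\,\|\rho\sigma'\|$ and $\|\theta\wedge u\|\leq\frac{\sqrt a}2\|\rho u\|$, the last term is at most
\[
2a\delta\|\rho\sigma'\|\,\|\rho u\|\leq a^2\delta^2\|\rho\sigma'\|^2+\|\rho u\|^2.
\]
This proves \eqref{s2}.
\end{proof}

\begin{proposition}\label{transport}
Let $(\eta,\rho)$ be an $a$-pair, with $a>0$ arbitrary. Suppose that there are $b\in(0,1)$ and $t_*>0$ such that
\begin{equation}\label{Qb}
Q_t(\sigma)\leq b\|\rho\sigma\|^2\qquad\text{for all }0<t\leq t_*\text{ and }\sigma\in\HH_t^\rho.
\end{equation}
Then $\HH_0$ is infinite dimensional.
\end{proposition}

\begin{proof}
Given $N$, Lemma \ref{start} provides $t_0>t_*$ and an $N$-dimensional subspace $E\subset\HH_{t_0}^\rho$. Fix $b'\in(b,1)$, and let $\delta\in(0,1)$ be so small that
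\[
1-b\delta-a^2\delta^2\geq(1+\delta)^{-b'},\qquad1-a\delta-a^2\delta^2\geq(1+\delta)^{-a-1}.
\]
For $\sigma_0\in E$, put
\[
t_j=(1+\delta)^{-j}t_0,\qquad\sigma_{j+1}=P_{t_{j+1}}\sigma_j,\qquad m_j=\|\rho\sigma_j\|^2.
\]
By \eqref{s2} and \eqref{Qa}, we always have $m_{j+1}\leq(1+\delta)^{a+1}m_j$. By \eqref{s2} and \eqref{Qb}, we have $m_{j+1}\leq(1+\delta)^{b'}m_j$ as soon as $t_{j+1}\leq t_*$. Consequently
\[
m_j\leq(t_0/t_*)^{a+1}(t_0/t_j)^{b'}m_0.
\]
Together with \eqref{s1} this gives
\[
\|\sigma_j-\sigma_{j+1}\|^2\leq C\delta^2(1+\delta)^{-(1-b')j}m_0,
\]
where $C$ is independent of $j$, $\delta$ and $\sigma_0$. As $b'<1$, the sequence $\sigma_j$ converges in $L^2$ to a form $\sigma_\infty$, which depends linearly on $\sigma_0$. Moreover $\db\sigma_j=-t_j\theta\wedge\sigma_j\to0$ in $L^2_{\loc}$, so $\sigma_\infty\in\HH_0$. Each step is an orthogonal projection, and therefore
\[
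\|\sigma_0\|^2-\|\sigma_\infty\|^2=\sum_{j\geq0}\|\sigma_j-\sigma_{j+1}\|^2\leq C'\delta\|\rho\sigma_0\|^2,
\]
with $C'$ independent of $\delta$ and $\sigma_0$. The norms $\|\sigma_0\|$ and $\|\rho\sigma_0\|$ are equivalent on the finite dimensional space $E$. So for small $\delta$ the map $\sigma_0\mapsto\sigma_\infty$ is injective, and $\dim\HH_0\geq N$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{tsub}.} By \eqref{Qa}, condition \eqref{Qb} holds with $b=a$. \qed

\section{Critical primitives}\label{crit}

At the critical constant we use translations to analyze the case of almost equality in \eqref{Qa}.

\begin{theorem}\label{tcrit}
Suppose that a group of holomorphic isometries acts cocompactly on $X$, and that $X$ has an $a$-pair for every $a>1$. Then either $\HH_0$ is infinite dimensional, or there is a smooth function $h$ on $X$ whose gradient is parallel and of unit length.
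\end{theorem}

We first record why a holomorphic gradient of unit length is enough.

\begin{lemma}\label{parallel}
Let $h$ be a smooth real function on a complete K\"ahler manifold. If $|\nabla h|=1$ and $(\nabla h)^{1,0}$ is holomorphic, then $\nabla h$ is parallel.
\end{lemma}

\begin{proof}
The flow $\phi_s$ of $\nabla h$ exists for all $s\in\R$, consists of biholomorphisms, and satisfies $h\circ\phi_s=h+s$. Hence it preserves the form $\lambda=\iota_{\nabla h}\omega=-dh\circ J$. By Cartan's formula, $\frac d{ds}\phi_s^*\omega=\phi_s^*d\lambda=d\lambda$, so
\[\phi_s^*\omega=\omega+s\,d\lambda.\]
The left side is a positive $(1,1)$-form for every real $s$, which forces $d\lambda=0$. Thus the flow preserves $\omega$ and $J$, and $\nabla h$ is a Killing field. The Hessian of $h$ is then both symmetric and skew-symmetric.
\end{proof}

\noindent\emph{The proof of Theorem \ref{tcrit}.} Assume that $\dim\HH_0<\infty$. For each $j\geq2$ choose an $a_j$-pair $(\eta_j,\rho_j)$ with $a_j=1+\frac1j$ and $\rho_j\geq j$. From now on, objects with index $j$ are formed with this pair. By Proposition \ref{transport}, condition \eqref{Qb} fails for $b=1-\frac1j$ and $t_*=\frac1j$. So there are $t_j\in(0,\frac1j]$ and $\sigma_j\in\HH_{t_j}^{\rho_j}$ with
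\begin{equation}\label{almost}
\|\rho_j\sigma_j\|=1,\qquad Q_{t_j}(\sigma_j)>1-\tfrac1j.
\end{equation}
Let $\alpha_j,\beta_j$ be as in \eqref{Q}, and put
\[
G=G_{t_j},\qquad\mu_j=\rho_j^2|\sigma_j|^2,\qquad V_j=(\nabla\rho_j)^{1,0}.
\]

\smallskip
\noindent\emph{Step 1. Almost equality.} We have the identity
\begin{multline*}
\|\alpha_j\|^2+4\|\beta_j\|^2-Q_{t_j}(\sigma_j)=\la(1-G)\alpha_j,\alpha_j\ra+4\la(1-G)\beta_j,\beta_j\ra\\
+\la G(\alpha_j-2\beta_j),\alpha_j-2\beta_j\ra.
\end{multline*}
The left side is at most $2/j$ by \eqref{Qa} and \eqref{almost}. Since $0\leq G\leq1$, the forms $(1-G)\alpha_j$, $(1-G)\beta_j$ and $G(\alpha_j-2\beta_j)$ tend to $0$ in $L^2$. Hence
\begin{equation}\label{ab}
\|\alpha_j-G\alpha_j\|\to0,\qquad\|\alpha_j-2\beta_j\|\to0.
\end{equation}
The function $a_j\mu_j-|\alpha_j|^2-4|\beta_j|^2$ is nonnegative by \eqref{pair}, and its integral is at most $2/j$. By \eqref{ab}, $|\alpha_j|^2-4|\beta_j|^2\to0$ in $L^1$. Thus $\mu_j-2|\alpha_j|^2\to0$ in $L^1$. As $2|\alpha_j|^2=|d\rho_j|^2\mu_j$, this says that
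\begin{equation}\label{unit}
\int_X\big|1-|d\rho_j|^2\big|\,\mu_j\to0.
\end{equation}
There is a constant $\epsilon_n$ of modulus one such that $*\alpha_j=\epsilon_n\rho_j\,\iota_{V_j}\sigma_j$. Define the $(n-1,0)$-form $\nu_j=\epsilon_n^{-1}{*G\alpha_j}$ and the function
\[
e_j=|\nu_j-\rho_j\iota_{V_j}\sigma_j|^2+|\db_{t_j}\nu_j|^2+\big|1-|d\rho_j|^2\big|\,\mu_j.
\]
By \eqref{ab}, \eqref{G} and \eqref{unit}, there are positive numbers $\varepsilon_j\to0$ with $\int_Xe_j\leq\varepsilon_j$.

\smallskip
\noindent\emph{Step 2. Choice of base points.} By cocompactness,
\[
v=\inf_x\operatorname{vol}B(x,1)>0,\qquad v_k=\sup_x\operatorname{vol}B(x,k)<\infty.
\]
Consider the functions
\[
I_j(x)=\int_{B(x,1)}\mu_j,\qquad W_j(x)=\sum_{k\geq1}\frac1{2^kv_k}\int_{B(x,k)}\Big(\mu_j+\frac{e_j}{\varepsilon_j}\Big).
\]
Fubini's theorem gives $\int_XI_j\geq v$ and $\int_XW_j\leq2$. Hence there is a point $x_j$ with $W_j(x_j)<\frac3vI_j(x_j)$; in particular $I_j(x_j)>0$. After pulling back all the data of index $j$ by a holomorphic isometry, we may assume that the points $x_j$ stay in a compact set. We multiply $\sigma_j$ and $\nu_j$ by $I_j(x_j)^{-1/2}$ and keep the notation. Then
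\begin{equation}\label{local}
\int_{B(x_j,1)}\mu_j=1,\qquad\mu_j\text{ is bounded in }L^1_{\loc},\qquad e_j\to0\text{ in }L^1_{\loc}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The limit.} We pass to subsequences without further mention. Put $R_j=\rho_j(x_j)\geq j$. The functions $\rho_j$ are $2$-Lipschitz by \eqref{cons}. Therefore $\rho_j/R_j\to1$ locally uniformly, and $\rho_j-R_j$ converges locally uniformly to a Lipschitz function $h$. Let $s_j=R_j\sigma_j$. By \eqref{local}, $s_j$ and $\nu_j$ are bounded in $L^2_{\loc}$, and
\begin{equation}\label{lim}
\nu_j-\iota_{V_j}s_j\to0,\qquad\db_{t_j}\nu_j\to0\qquad\text{in }L^2_{\loc}.
\end{equation}

Cover $X$ by countably many small coordinate balls $U$, each with a fixed bounded potential $f$. By \eqref{factor} there are smooth functions $F_j$ on $U$ with
\[
\db\circ F_j=F_j\circ\db_{t_j},\qquad|F_j|=e^{t_jf}\to1\ \text{ uniformly}.
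\]
The forms $F_js_j$ are holomorphic and bounded in $L^2(U)$. They converge locally uniformly to a holomorphic $n$-form $s_U$. Thus $|s_j|$ converges locally uniformly on $X$, and the limit equals $|s_U|$ on $U$. This limit is not identically zero, by the first equation in \eqref{local}. If one $s_U$ vanished identically, the same would hold on every ball meeting $U$, by the identity theorem, and hence on all balls. So no $s_U$ vanishes identically.

The forms $F_j\nu_j$ have type $(n-1,0)$ and are bounded in $L^2(U)$, and $\db(F_j\nu_j)\to0$ in $L^2(U)$. By the interior elliptic estimate for $\db$ on functions and Rellich's theorem, they converge in $L^2_{\loc}(U)$ to a holomorphic form $\nu_U$. By \eqref{lim},
\[\iota_{V_j}(F_js_j)\to\nu_U\qquad\text{in }L^2_{\loc}(U).\]
On $U'=U\setminus\{s_U=0\}$, contraction with $s_U$ is a holomorphic isomorphism from $T^{1,0}$ to $\Lambda^{n-1,0}$. It follows that $V_j$ converges in $L^2_{\loc}(U')$ to a holomorphic vector field. Since $\nabla\rho_j\to\nabla h$ weakly, this field equals $(\nabla h)^{1,0}$ almost everywhere. It is bounded, so it extends holomorphically to $U$ by Riemann's theorem. Thus $h$ is smooth and $(\nabla h)^{1,0}$ is holomorphic on $X$.

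Finally, the last term of $e_j$ shows that $|d\rho_j|^2\to1$ in $L^1_{\loc}(U')$. The convergence of $V_j$ is strong there, so $|\nabla h|=1$ on $U'$, and by continuity on $X$. Lemma \ref{parallel} completes the proof. \qed

\section{Quadratic isoperimetric inequality}\label{iso}

We now construct $a$-pairs. Throughout, $X$, $o$, $r$ and $\eta_0$ are as in Definition \ref{def}, and paths are piecewise smooth. We need the following standard smoothing lemma (cf. \cite{GW79}).

\begin{lemma}\label{smooth}
Let $F:X\to\R^N$ be locally Lipschitz, $\xi$ a continuous $\R^N$-valued $1$-form, and $f$ a continuous function with $|\xi-dF|\leq f$ almost everywhere. Then there is a smooth $\tilde F$ with $|\tilde F-F|\leq1$ and $|\xi-d\tilde F|\leq f+1$.
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $\{\zeta_i\}_{i\geq1}$ with compact supports in coordinate charts, and let $F_i$ be a mollification of $F$ in the $i$-th chart. The norm is convex, and the metric, $\xi$ and $f$ are continuous. So, if the radius of mollification is small, then on the support of $\zeta_i$ we have
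\[
|\xi-dF_i|\leq f+\tfrac12,\qquad|F_i-F|(1+|d\zeta_i|)\leq2^{-i-1}.
\]
The function $\tilde F=\sum\zeta_iF_i$ has the required properties, because
\[\xi-d\tilde F=\sum\zeta_i(\xi-dF_i)-\sum(F_i-F)\,d\zeta_i.\qedhere\]
\end{proof}

\begin{theorem}\label{tpair}
If $a>4\pi\kappa(\eta_0)$ or $a>2c(\eta_0)$, then there are a smooth function $u$ and a positive locally Lipschitz function $\rho$ such that $\eta=\eta_0-du$ and $\rho$ satisfy \eqref{pair}.
\end{theorem}

\begin{proof}
If $a>2c(\eta_0)$, then $|\eta_0|\leq\frac a2(r+C)$ for some $C>0$. We take $u=0$ and $\rho=\sqrt a\,(r+C)$. Each term on the left of \eqref{pair} is then at most $\frac a2\rho^2$.

Now let $a>4\pi\kappa(\eta_0)$. Choose $k$ with $\kappa(\eta_0)<k<a/4\pi$. There is a constant $C_0$ such that
\begin{equation}\label{loop}
\Big|\int_\gamma\eta_0\Big|\leq kL(\gamma)^2+C_0
\end{equation}
for all loops $\gamma$ at $o$. Put $T=1/2k$. Since $2\pi/T<a$, we can choose $D\in(0,T)$ with $a_1:=2\pi/D<a$. Let $I=[T-D,T]$. For $x\in X$ and $\tau\in I$ define
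\[
S_\pm(x,\tau)=\inf_\gamma\Big\{\frac{L(\gamma)^2}\tau\pm\int_\gamma\eta_0\Big\},
\]
where $\gamma$ runs over the paths from $o$ to $x$.

Close up $\gamma$ by a minimal geodesic and apply \eqref{loop}. For $x$ in a compact set $K$, this gives $|\int_\gamma\eta_0|\leq k(L(\gamma)+r(x))^2+C_K$. Since $1/\tau\geq2k$, the infima are finite, and they can be taken over paths whose length is bounded uniformly for $(x,\tau)\in K\times I$. By appending short geodesics to such paths, we see that $S_\pm$ are locally Lipschitz on $X\times I$.

Let $(x,\tau)$ be an interior point at which $S_\pm$ are differentiable, and let $v\in T_xX$. Append the geodesic from $x$ to $\exp_x(sv)$, $s>0$, and use the inequality $(L+s|v|)^2/(\tau+s)\leq L^2/\tau+s|v|^2$. We obtain
\[
S_\pm(\exp_x(sv),\tau+s)\leq S_\pm(x,\tau)+s|v|^2\pm s\,\eta_0(v)+O(s^2).
\]
Letting $s\to0$ and optimizing over $v$ gives
\begin{equation}\label{HJ}
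\tfrac14|\eta_0\mp dS_\pm|^2\leq-\partial_\tau S_\pm\qquad\text{a.e. on }X\times I.
\end{equation}
Here and below $d$ is the differential in $x$. Put
\[
\Phi_\tau=S_+(\cdot,\tau)+S_-(\cdot,\tau),\quad u_\tau=\tfrac12\big(S_+(\cdot,\tau)-S_-(\cdot,\tau)\big),\quad\eta_\tau=\eta_0-du_\tau.
\]
Then $\eta_0\mp dS_\pm=\eta_\tau\mp\frac12d\Phi_\tau$. Adding the two inequalities \eqref{HJ} and using the parallelogram law, we find
\begin{equation}\label{ric}
\tfrac12|\eta_\tau|^2+\tfrac18|d\Phi_\tau|^2\leq-\partial_\tau\Phi_\tau.
\end{equation}
Two paths from $o$ to $x$, of lengths $L_+$ and $L_-$, form a loop at $o$. Since $2k(L_+^2+L_-^2)\geq k(L_++L_-)^2$, inequality \eqref{loop} gives
\begin{equation}\label{end}
\Phi_T\geq-C_0.
\end{equation}

We now average over $\tau$. Let $y(\tau)=\sin\big(\pi(\tau-T+D)/2D\big)$, so that
\[
y(T-D)=0,\qquad y(T)=1,\qquad\int_Iy^2=\frac D2,\qquad\int_Iy'^2=\frac{\pi^2}{8D}.
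\]
Define the locally Lipschitz functions
\[
\bar u=\frac2D\int_Iy^2u_\tau\,d\tau,\qquad\Psi=C_0+\int_I2yy'\,\Phi_\tau\,d\tau.
\]
For almost every $x$ we may differentiate under the integral sign, and the Cauchy--Schwarz inequality gives
\[
|\eta_0-d\bar u|^2\leq\frac2D\int_Iy^2|\eta_\tau|^2d\tau,\qquad|d\Psi|^2\leq\frac{\pi^2}{2D}\int_Iy^2|d\Phi_\tau|^2d\tau.
\]
Integrating by parts in $\tau$, and using \eqref{ric} and \eqref{end}, we get
\[
\Psi=C_0+\Phi_T-\int_Iy^2\,\partial_\tau\Phi_\tau\,d\tau\ \geq\ \frac D4|\eta_0-d\bar u|^2+\frac D{4\pi^2}|d\Psi|^2.
\]
For $\Phi=\frac4\pi\Psi\geq0$ this is exactly
\[
2|\eta_0-d\bar u|^2+\tfrac18|d\Phi|^2\leq a_1\Phi\qquad\text{a.e.}
\]

Finally, apply Lemma \ref{smooth} to $F=(\sqrt2\,\bar u,\Phi/\sqrt8)$, $\xi=(\sqrt2\,\eta_0,0)$ and $f=\sqrt{a_1\Phi}$. We obtain smooth functions $u$ and $\tilde\Phi$ with $|\tilde\Phi-\Phi|\leq\sqrt8$ and
\[
2|\eta_0-du|^2+\tfrac18|d\tilde\Phi|^2\leq\big(\sqrt{a_1\Phi}+1\big)^2\leq a(\tilde\Phi+C)
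\]
for a large constant $C$, because $a_1<a$. This is \eqref{pair} for $\rho=(\tilde\Phi+C)^{1/2}$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{noncpt}.} Theorem \ref{tpair} gives an $a$-pair with $a<1$, and Theorem \ref{tsub} applies. \qed

\medskip
\noindent\emph{The proof of Theorem \ref{main}.} By Theorem \ref{tpair}, $\tilde M$ has an $a$-pair for every $a>1$. In particular $\tilde\omega$ has a primitive of linear growth. By the theorem of \cite{JZ00,CX01}, there are then no nonzero $L^2$ harmonic forms of degree different from $n$ on $\tilde M$. Let $h^{p,q}_{(2)}$ be the von Neumann dimension of the space of $L^2$ harmonic $(p,q)$-forms. Atiyah's $L^2$-index theorem \cite{Ati76} gives
\[
(-1)^n\chi(M)=\sum_{p+q=n}h^{p,q}_{(2)}\geq h^{n,0}_{(2)}+h^{0,n}_{(2)}=2h^{n,0}_{(2)},\qquad\chi(M,K_M)=h^{n,0}_{(2)}.
\]
If $\HH_0\neq0$, the integer $\chi(M,K_M)$ is positive, and (1) holds. By Theorem \ref{noncpt}, this is the case whenever the inequality in (a) or (b) is strict.

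If $\HH_0=0$, then $\chi(M,K_M)=0$, and Theorem \ref{tcrit} gives parallel unit vector fields $\nabla h$ and $J\nabla h$. By de Rham's decomposition theorem, $\tilde M=\C\times X'$ as a K\"ahler manifold. The Gauss--Bonnet--Chern integrand of such a product vanishes, so $\chi(M)=0$ and (2) holds. Clearly (1) and (2) exclude each other.

It remains to show that the constants are optimal. Let $M$ be a product of $n$ elliptic curves with a flat product metric $\omega_0$, and let $0<\varepsilon<1$. Perturb the metric of each factor, keeping its area, to obtain a product metric $\omega\geq(1-\varepsilon)\omega_0$ in which no factor is flat. Then $\chi(M)=0$. At a suitable point the Ricci tensor is nondegenerate, so $\tilde M$ has no flat factor. On the other hand, $\omega-\omega_0$ is exact on $M$, so $\tilde\omega$ has a primitive $\eta$ which differs from the standard one on $\C^n$ by a bounded form. Lengths for $\omega$ are at least $\sqrt{1-\varepsilon}$ times the flat lengths. Therefore
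\[
\kappa(M,\omega)\leq\frac1{4\pi(1-\varepsilon)},\qquad c(\eta)\leq\frac1{2(1-\varepsilon)}.
\]
Since $\varepsilon$ is arbitrary, neither constant can be increased. \qed

\medskip
\noindent\emph{The proof of Corollary \ref{curv}.} Let $N$ be the ambient manifold. Lift the immersion to $\tilde M\to\tilde N$, and let $o'$ be the image of $o$. Consider the contraction $H_s(x)=\exp_{o'}(s\exp_{o'}^{-1}x)$, $0\leq s\leq1$, of $\tilde N$. We have $|\partial_sH_s(x)|=d(o',x)$, and $|dH_s|\leq s$ by the convexity of the norms of Jacobi fields. Hence the homotopy formula gives a primitive of the K\"ahler form of $\tilde N$ with norm at most $\frac12d(o',\cdot)$. The lifted immersion does not increase distances, so the pull-back $\eta$ of this primitive satisfies $|\eta|\leq\frac r2$. Thus hypothesis (b) of Theorem \ref{main} holds. \qed

\medskip
\noindent\emph{The proof of Theorem \ref{growth}.} Let $\eta_0$ be any smooth primitive. A loop at $o$ of length at most $2R$ stays in $\{r\leq R\}$, which proves the lower bound.

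For the upper bound, put $m(\ell)=\sup_{0<s\leq\ell}A(s)/s$. This is a finite nondecreasing function. Iterating loops shows that $A(\ell)\geq\lfloor\ell/s\rfloor A(s)$, and hence $m(\ell)\leq2A(\ell)/\ell$. The function $\varphi(\ell)=8\int_0^\ell m(4s)\,ds$ is convex and satisfies $\varphi(0)=0$ and $\varphi(\ell)\geq4\ell\,m(2\ell)\geq2A(2\ell)$. Define
\[
u(x)=\inf_\gamma\Big\{\varphi(L(\gamma))+\int_\gamma\eta_0\Big\},
\]
where $\gamma$ runs over the paths from $o$ to $x$. Let $\gamma_x$ be a minimal geodesic from $o$ to $x$. If $L=L(\gamma)\geq2r(x)$, then
\[
\varphi(L)+\int_\gamma\eta_0\geq\varphi(L)-A(2L)+\int_{\gamma_x}\eta_0\geq\varphi(r(x))+\int_{\gamma_x}\eta_0.
\]
So only paths of length at most $2r(x)$ matter. Appending short geodesics to them shows that $u$ is locally Lipschitz and that $|\eta_0-du|\leq8m(8r+1)$ almost everywhere. Apply Lemma \ref{smooth} with the continuous function $f=8\int_1^2m(8r+s)\,ds$. This gives a smooth primitive of norm at most $8m(8r+2)+1$, which proves \eqref{upper}.

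Suppose finally that the covering group is finitely presented. By the proof of \cite[Lemma~2.3]{CY17}, for each loop $\gamma$ of length $L\geq1$ there is a word $w$ of length at most $CL$, representing the identity, such that $|\int_\gamma\eta_0|\leq C(L+\operatorname{Area}(w))$. Hence a Dehn function $O(\ell^p)$ gives $A(\ell)=O(\ell^p)$, and the last assertion follows. \qed

\medskip
\noindent\emph{The proof of Corollary \ref{dehn}.} The equivalence follows from the two bounds in Theorem \ref{growth}, and a quadratic Dehn function gives a primitive of linear growth by the same theorem. The sign of $\chi(M)$ then follows from \cite{JZ00,CX01}. \qed

\begin{example}\label{ex}
Let $M$ be a smooth ample hypersurface in a simple abelian variety $\C^{n+1}/\Lambda$, $n\geq2$, with the metric $\omega$ induced by the flat form $\omega_0$. By the Lefschetz theorem, $\pi_1(M)=\Lambda$ and $\tilde M\subset\C^{n+1}$. We claim that $0<\kappa(M,\omega)<\frac1{4\pi}$.

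Choose $\lambda_1,\lambda_2\in\Lambda$ with $\omega_0(\lambda_1,\lambda_2)\neq0$. The commutator of $k\lambda_1$ and $k\lambda_2$ is represented by a loop in $\tilde M$ of length $O(k)$ and symplectic area $k^2\omega_0(\lambda_1,\lambda_2)+O(k)$. Thus $\kappa>0$, and $\tilde\omega$ has no bounded primitive.

A straight segment in $\tilde M$ would extend to a complex line in $\tilde M$, whose image is Zariski dense in the simple abelian variety. So there is no such segment. By compactness, there is $\varepsilon\in(0,1)$ such that the ends of any arc of length $1$ in $\tilde M$ are at Euclidean distance at most $1-\varepsilon$. A loop of length $\ell$ therefore has an inscribed polygon of length at most $(1-\varepsilon)\ell+1$, whose symplectic area differs from that of the loop by $O(\ell)$. The isoperimetric inequality in $\C^{n+1}$ now gives $\kappa\leq(1-\varepsilon)^2/4\pi$.
\end{example}

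\end{document}
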